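\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mE}{\mathcal{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[Bernstein--Markov inequalities on the Hamming cube]{Dimension free Bernstein--Markov inequalities on the Hamming cube via powers of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the best constant $B(p,d)$ such that $\|\Delta f\|_p\le B(p,d)\|f\|_p$ for all polynomials $f$ of degree at most $d$ on Hamming cubes of all dimensions. For $p\ge\max(2,\log d)$ we determine it up to absolute factors: it is of order $d\min(p,d)$. The corresponding constant for the gradient is of order $\sqrt{d\min(p,d)}$. For every fixed real $p>3$ we lower the power of $d$ in the bound of Eskenazis and Ivanisvili. Their exponent tends to $2$ as $p\to\infty$, while ours is at most $1+1/p$.
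\end{abstract}
\maketitle

\section{Introduction}

Freud \cite{Fr} showed that differentiation has norm $O(\sqrt d)$ on polynomials of degree $d$ in $L^p$ of the Gaussian measure on the line. Much recent work concerns versions of this inequality in many variables, with constants that do not depend on their number.

In Gauss space, Eskenazis and Ivanisvili \cite{EIa} obtained a dimension free bound with a larger power of $d$, and asked whether $\sqrt d$ suffices. Kosov \cite{Ko} confirmed this for even integers $p$, and for real $p\ge4$ he reached an exponent not exceeding $1/2+2/(3p)$. Chen, Chewi, Lu and Zhang \cite{CCLZ} then proved that the best constant is of order $\sqrt{d/p}$ for all $p\ge 2$. Their proof uses complex rotations of Gaussian vectors.

Less is known on the Hamming cube $\{-1,1\}^n$. Let $B(p,d)$ and $G(p,d)$ be the least constants for which
\begin{equation}\label{eq:BG}
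\|\Delta f\|_p\le B(p,d)\|f\|_p,\qquad \|\nabla f\|_p\le G(p,d)\|f\|_p,
\end{equation}
for every $n$ and every real function $f$ of degree at most $d$. One has $B(2,d)=d$, whereas $B(\infty,d)$ is of order $d^2$. The problem is to find what happens in between. Eskenazis and Ivanisvili \cite{EIb}, using the complex hypercontractivity theorems of Weissler \cite{We} and of Ivanisvili and Nazarov \cite{IN}, proved
\begin{equation}\label{eq:EI}
B(p,d)\le 10\,d^{\,1+\frac2\pi\arcsin|1-2/p|},\qquad 1<p<\infty.
\end{equation}
To our knowledge this is the best published bound for general $p>2$. Its exponent increases to $2$ as $p\to\infty$. Domelevo et al.\ \cite{DDF} obtained a bound linear in $d$ with a larger norm of $f$ on the right, and deduced the linear bound for functions with values in $\{-1,0,1\}$. For $p<2$ the linear bound fails in general (see the account in \cite{HI}); gradient estimates in that range are given in \cite{EIb} and \cite{JLZZ}. The reverse inequality, for functions with no low frequencies, was proposed by Mendel and Naor \cite{MN}. It fails for $p<2$ \cite{HI}, and for $p>2$ Cortooms \cite{Co} proved it up to a squared logarithm, as reported in \cite{HI}.

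Our main result, Theorem \ref{thm:large}, gives the order of both constants in \eqref{eq:BG} when $p$ is at least logarithmic in the degree:
\begin{equation}\label{eq:main}
B(p,d)\asymp G(p,d)^2\asymp d\min(p,d),\qquad p\ge\max(2,\log d).
\end{equation}
The implied constants are absolute. Thus the Markov order $d^2$ is reached exactly when $p\gtrsim d$. For comparison, at $p=\log d$ the bound \eqref{eq:EI} is $d^{2-o(1)}$, and the true order is $d\log d$. The cube also differs from Gauss space here, since its gradient constant grows with $p$ and the Gaussian one decays.

For a fixed $p>2$ we prove in Theorem \ref{thm:fixed} that
\begin{equation}\label{eq:fixedintro}
B(p,d)\le Cp\,d^{1+\theta_p}\log^2(2d),\qquad
\theta_p=\frac2\pi\arcsin\frac{\dist(p,2\mathbb Z)}{p}\le\frac1p.
\end{equation}
So the distance from $p$ to $2$ in \eqref{eq:EI} may be replaced by the distance to the nearest even integer. This lowers the exponent for every $p>3$. At $p=5$, for instance, it drops from about $1.41$ to about $1.13$.

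Both results follow from reductions, proved in Section \ref{sec:key}, which bound $B(p,\cdot)$ by constants $B(p/j,\cdot)$ with $j$ an integer. We then apply \eqref{eq:EI} only at exponents close to $2$, where it loses little. Passing to integer powers of a polynomial is the device used by Kosov \cite{Ko} in Gauss space, and his estimate is the closest precursor of \eqref{eq:fixedintro}. On the cube there is no chain rule with which to return from a power of $f$ to $f$; indeed $f^2$ may be constant while $f$ changes sign across many edges. We use in its place the product identity \eqref{eq:identity} and the multiplier estimate of Proposition \ref{pro:mult}.

We do not prove that $B(p,d)\le C_pd$ for every fixed $p>2$, and for $2<p\le3$ our method gives no improvement on \eqref{eq:EI}.

\section{Preliminaries}\label{sec:pre}

The cube $\{-1,1\}^n$ carries the uniform probability measure, and $\langle f,g\rangle=\E fg$. Functions are real unless stated otherwise. We write $f=\sum_S\hat f(S)W_S$, where $W_S(x)=\prod_{i\in S}x_i$, and denote by $\mP_d$ the span of the $W_S$ with $|S|\le d$. Since $W_SW_T=W_{S\triangle T}$, we have $\mP_a\mP_b\subset\mP_{a+b}$.

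Let $x^{(i)}$ be $x$ with its $i$-th sign changed, and put
$$D_if(x)=\frac{f(x)-f(x^{(i)})}2,\qquad \Delta=\sum_{i=1}^nD_i,\qquad |\nabla f|^2=\sum_{i=1}^n|D_if|^2.$$
The operator $D_i$ is the orthogonal projection onto the span of the $W_S$ with $i\in S$. Hence $m(\Delta)W_S=m(|S|)W_S$ for every function $m$. The Dirichlet form is
$$\mE(f)=\E|\nabla f|^2=\sum_S|S|\hat f(S)^2.$$

For $-1\le\rho\le1$ we have $\rho^\Delta f(x)=\E f(\xi_1x_1,\ldots,\xi_nx_n)$, where the $\xi_i$ are independent signs of mean $\rho$. So $\rho^\Delta$ is a contraction on every $L^p$. If $f\in\mP_d$, then $\rho\mapsto\langle\rho^\Delta f,h\rangle$ is a polynomial of degree at most $d$ whose derivative at $1$ is $\langle\Delta f,h\rangle$. Markov's inequality and the example $f=W_S$ give the known bounds
\begin{equation}\label{eq:trivial}
d\le B(p,d)\le d^2,\qquad G(p,d)^2\ge d.
\end{equation}
Clearly $B(p,d)$ is nondecreasing in $d$. Since $\Delta$ preserves $\mP_d$, the exponential series gives
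\begin{equation}\label{eq:reverse}
\|f\|_p\le e^{tB(p,d)}\|e^{-t\Delta}f\|_p,\qquad f\in\mP_d,\quad t>0.
\end{equation}

The next lemma is standard; compare \cite{EIb}, and \cite{IHV} for the derivative formula. We include the proof because we need constants independent of the exponents.

\begin{lem}\label{lem:grad}
Let $1<r\le2\le s<\infty$ and $f,u_1,\ldots,u_n\in\mP_N$. Then
\begin{align}
\|\nabla f\|_s&\le\sqrt{eB(s,N)}\,\|f\|_s,\label{eq:grad}\\
\Big\|\sum_iD_iu_i\Big\|_r&\le\sqrt{eB(r,N)}\,\Big\|\Big(\sum_iu_i^2\Big)^{1/2}\Big\|_r.\label{eq:div}
\end{align}
\end{lem}

\begin{proof}
Let $\rho=e^{-t}$. The formula
$$D_ie^{-t\Delta}h(x)=\frac{\rho}{1-\rho^2}\,\E\big[(\xi_i-\rho)\,h(\xi_1x_1,\ldots,\xi_nx_n)\big]$$
holds for each $h=W_S$, and so for all $h$. The variables $(\xi_i-\rho)/\sqrt{1-\rho^2}$ are orthonormal. By Bessel's inequality, $|\nabla e^{-t\Delta}h|^2\le(e^{2t}-1)^{-1}e^{-t\Delta}(h^2)$. Taking norms in $L^{s/2}$ yields
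\begin{equation}\label{eq:smooth}
\|\nabla e^{-t\Delta}h\|_s\le(2t)^{-1/2}\|h\|_s.
\end{equation}
Now \eqref{eq:grad} follows from \eqref{eq:reverse} on choosing $h=e^{t\Delta}f$ and $2t=1/B(s,N)$.

For \eqref{eq:div}, let $F=\sum_iD_iu_i\in\mP_N$. We have $\langle e^{-t\Delta}F,h\rangle=\sum_i\langle u_i,D_ie^{-t\Delta}h\rangle$. So \eqref{eq:smooth}, used at the exponent $r/(r-1)\ge2$, gives
$$\|e^{-t\Delta}F\|_r\le(2t)^{-1/2}\Big\|\Big(\sum_iu_i^2\Big)^{1/2}\Big\|_r.$$
Apply \eqref{eq:reverse} with $2t=1/B(r,N)$.
\end{proof}

We also need the Stroock--Varopoulos inequality (see \cite{Va}) in the form
\begin{equation}\label{eq:SV}
\mE(|u|^{r/2})\le\frac{r^2}{4(r-1)}\|\Delta u\|_r\|u\|_r^{r-1},\qquad1<r<\infty.
\end{equation}
To see it, let $\phi(t)=|t|^{r-1}\sgn t$. For $a>b$ the Cauchy--Schwarz inequality gives
$$\big(|a|^{r/2}-|b|^{r/2}\big)^2\le\Big(\frac r2\int_b^a|t|^{r/2-1}dt\Big)^2\le\frac{r^2}{4(r-1)}(a-b)\big(\phi(a)-\phi(b)\big).$$
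Sum this over the edges of the cube and apply H\"older's inequality to $\langle\Delta u,\phi(u)\rangle$.

Apart from classical facts, the only result used without proof is \eqref{eq:EI}, which is \cite[Theorem 14]{EIb}. Degrees are positive integers, logarithms are natural, and $C$ denotes an absolute constant whose value may change.

\section{Reduction to smaller exponents}\label{sec:key}

Our first reduction involves two exponents, one on each side of $2$, and loses only an absolute factor.

\begin{thm}\label{thm:two}
Let $2<p<\infty$, $j=\lfloor p/2\rfloor$ and $N=(j+1)d$. Then
$$B(p,d)\le(2+2e)\max\Big\{B\Big(\frac p{j+1},N\Big),\,B\Big(\frac pj,N\Big)\Big\}.$$
\end{thm}

\begin{proof}
For all functions $f$ and $v$ on the cube,
\begin{equation}\label{eq:identity}
(\Delta f)\,v=\Delta(fv)+f\,\Delta v-2\sum_{i=1}^nD_i(f\,D_iv).
\end{equation}
Indeed, for $f=W_S$ and $v=W_T$ this says that $|S|=|S\triangle T|+|T|-2|T\setminus S|$.

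Put $r=p/(j+1)$ and $s=p/j$. Then $1<r<2\le s$ and $1/r=1/p+1/s$. Let $\Lambda$ be the maximum in the statement. Given $f\in\mP_d$ with $\Delta f\ne0$, take $v=(\Delta f)^j$. This choice gives equality in H\"older's inequality:
$$\|(\Delta f)v\|_r=\|\Delta f\|_p^{j+1}=\|\Delta f\|_p\|v\|_s.$$
The functions $v$, $fv$ and $fD_iv$ all belong to $\mP_N$. Therefore
$$\|\Delta(fv)\|_r\le\Lambda\|f\|_p\|v\|_s,\qquad\|f\Delta v\|_r\le\Lambda\|f\|_p\|v\|_s.$$
For the last term of \eqref{eq:identity} we use \eqref{eq:div}, H\"older's inequality and \eqref{eq:grad}:
$$\Big\|\sum_iD_i(fD_iv)\Big\|_r\le\sqrt{e\Lambda}\,\big\|f\,|\nabla v|\big\|_r\le e\Lambda\|f\|_p\|v\|_s.$$
Add the three bounds and divide by $\|v\|_s$.
\end{proof}

When $p$ is close to an even integer, one of the two exponents in Theorem \ref{thm:two} is much closer to $2$ than the other. To use only the better one, we show that $\|\Delta f\|_p$ is controlled by the energy of $|\Delta f|^{p/2}$, with no information about signs.

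\begin{thm}\label{thm:modulus}
Let $2<p<\infty$ and $f\in\mP_K$. If $\mE(|\Delta f|^{p/2})\le\frac K4\|\Delta f\|_p^p$, then
$$\|\Delta f\|_p\le1344\,K(1+\log K)^2\|f\|_p.$$
\end{thm}

The theorem rests on the following multiplier estimate.

\begin{pro}\label{pro:mult}
Let $K$ be a positive integer, $H=\sum_{i=1}^K1/i$ and $k=112H^2K$. There is a function $m\colon\mathbb R\to\mathbb R$ with $m(x)=x$ on $[0,K]$ such that
\begin{equation}\label{eq:mult}
\big\|m(\Delta)\big(y|v|^\delta\big)\big\|_{2/(1+\delta)}\le6k\,\|y\|_2\|v\|_2^\delta
\end{equation}
for all $n$, all $0<\delta<1$, all $v\in\mP_K$ and all complex functions $y$ on $\{-1,1\}^n$.
\end{pro}

\begin{proof}
We construct $m$ by repeated averaging, as in \cite[Section 1.3]{Ho}. Let $m_0$ be the odd function equal to $x$ on $[0,2k]$, to $4k-x$ on $[2k,4k]$, and to $0$ on $[4k,\infty)$. It is $1$-Lipschitz and bounded by $2k$. For $1\le i\le K$ set
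$$\varepsilon_i=\frac k{iH},\qquad A_i\varphi(x)=\frac1{2\varepsilon_i}\int_{x-\varepsilon_i}^{x+\varepsilon_i}\varphi(t)\,dt,$$
and let $m=A_1\cdots A_Km_0$. Since $\sum_i\varepsilon_i=k$, we have $m(x)=x$ for $|x|\le k$ and $m(x)=0$ for $|x|\ge5k$. Also $|m|\le2k$.

Write $\partial\varphi(x)=\varphi(x-2)-\varphi(x)$ and $\mu_\ell=\partial^\ell m$ for $0\le\ell\le K$. The operators $A_i$ and $\partial$ commute, each $A_i$ contracts the supremum norm, and $\|\partial A_i\varphi\|_\infty\le2\varepsilon_i^{-1}\|\varphi\|_\infty$. Hence
$$\|\partial^\ell A_1\cdots A_K\varphi\|_\infty\le\ell!\,(2H/k)^\ell\|\varphi\|_\infty.$$
Define $\nu_{\ell,0}=\mu_\ell$, and $\nu_{\ell,t}(x)=\mu_\ell(x+t)-\mu_\ell(x+t-1)$ for $t=1,\ldots,K$. All these functions vanish on $[7k,\infty)$. Taking $\varphi=m_0$ and $\varphi=m_0(\cdot+1)-m_0$ above, we get
\begin{equation}\label{eq:nu}
\sum_{t=0}^K\|\nu_{\ell,t}\|_\infty\le(2k+K)\,\ell!\,(2H/k)^\ell\le3k\,\ell!\,(2H/k)^\ell.
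\end{equation}

Next we express the action of $m(\Delta)$ on a product through operators acting on the two factors separately. Let $|T|\le K$ and $u=|S\cap T|$. Since $|S\triangle T|=|S|+|T|-2u$, and $I+\partial$ is the shift by $-2$,
$$m(|S\triangle T|)=\sum_{\ell=0}^K\binom u\ell\mu_\ell(|S|+|T|)=\sum_{\ell,t=0}^K\binom u\ell\nu_{\ell,t}(|S|)\,\mathbf 1_{\{|T|\ge t\}}.$$
The coefficient $\binom u\ell$ counts the $\ell$-element sets $R$ contained in both $S$ and $T$. Put $D_R=\prod_{i\in R}D_i$ and $v_t=\mathbf 1_{[t,\infty)}(\Delta)v$. By bilinearity, for every complex $\psi$ and every $v\in\mP_K$,
\begin{equation}\label{eq:expand}
m(\Delta)(\psi v)=\sum_{\ell,t=0}^K\ \sum_{|R|=\ell}\big(D_R\,\nu_{\ell,t}(\Delta)\psi\big)\,(D_Rv_t).
\end{equation}

For any $\varphi$ we have $\sum_{|R|=\ell}\|D_R\varphi\|_2^2=\sum_S\binom{|S|}\ell|\hat\varphi(S)|^2$. The function $\nu_{\ell,t}(\Delta)\psi$ has degree at most $7k$, and $v_t$ has degree at most $K$. By the Cauchy--Schwarz inequality, the $L^1$ norm of the inner sum in \eqref{eq:expand} is at most
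$$\frac{(7kK)^{\ell/2}}{\ell!}\,\|\nu_{\ell,t}\|_\infty\|\psi\|_2\|v\|_2.$$
Our choice of $k$ gives $2H\sqrt{7K/k}=1/2$. So \eqref{eq:nu} yields
\begin{equation}\label{eq:L1}
\|m(\Delta)(\psi v)\|_1\le3k\sum_{\ell\ge0}2^{-\ell}\,\|\psi\|_2\|v\|_2=6k\|\psi\|_2\|v\|_2.
\end{equation}

Finally, consider the analytic family $T_zy=m(\Delta)(y|v|^z)$, with $|v|^z=0$ where $v=0$. It is bounded on the strip $0\le\operatorname{Re}z\le1$. For $\operatorname{Re}z=0$ its norm on $L^2$ is at most $2k$. For $z=1+i\tau$ we have $y|v|^z=\psi v$ with $\psi=y|v|^{i\tau}\sgn v$. By \eqref{eq:L1}, the norm of $T_z\colon L^2\to L^1$ is then at most $6k\|v\|_2$. Stein's interpolation theorem \cite{St} gives \eqref{eq:mult}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modulus}]
Let $g=\Delta f$. We may assume that $\|g\|_p=1$. Put $b=|g|^{p/2}$ and let $v$ be the orthogonal projection of $b$ onto $\mP_K$. Then
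$$\|v\|_2\le\|b\|_2=1,\qquad\|b-v\|_2^2\le\mE(b)/K\le1/4.$$
Let $\delta=1-2/p$, so that $|g|=b^{1-\delta}$ and $2/(1+\delta)$ is the exponent $p'$ conjugate to $p$. We test $g$ against $h=(\sgn g)\,b\,|v|^\delta$.

For $t\ge0$ we have $t^\delta\ge1-|1-t|$. Using this with $t=|v|/b$ where $b>0$, we obtain
$$\langle g,h\rangle=\E\,b^{2-\delta}|v|^\delta\ge\E\,b^2-\E\,b\,\big|b-|v|\big|\ge1-\|b-v\|_2\ge\frac12.$$
On the other hand $g=m(\Delta)f$, because $f\in\mP_K$. Proposition \ref{pro:mult} with $y=(\sgn g)b$ gives
$$\langle g,h\rangle=\langle f,m(\Delta)h\rangle\le\|f\|_p\|m(\Delta)h\|_{p'}\le6k\|f\|_p.$$
Thus $1\le12k\|f\|_p$, and $12k=1344H^2K\le1344K(1+\log K)^2$.
\end{proof}

\begin{cor}\label{cor:one}
Let $2<p<\infty$, let $j<p$ be a positive integer, and put $r=p/j$. Then
$$B(p,d)\le1344\,K(1+\log K)^2,\qquad\text{where }K=\Big\lceil\frac{r^2}{r-1}\,B(r,jd)\Big\rceil.$$
\end{cor}

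\begin{proof}
Let $f\in\mP_d$ and $u=(\Delta f)^j\in\mP_{jd}$. Then $|u|^{r/2}=|\Delta f|^{p/2}$, so \eqref{eq:SV} gives
$$\mE(|\Delta f|^{p/2})\le\frac{r^2}{4(r-1)}B(r,jd)\|u\|_r^r\le\frac K4\|\Delta f\|_p^p.$$
By \eqref{eq:trivial} we have $K\ge d$, and Theorem \ref{thm:modulus} applies.
\end{proof}

\begin{remark}
Let $\alpha(p)=\limsup_{d\to\infty}\log B(p,d)/\log d$. The corollary shows that $\alpha(p)\le\alpha(p/j)$. To prove that $\alpha(p)=1$ for all $2<p<\infty$, it would therefore be enough to treat $2<p<4$.
\end{remark}

\section{Bernstein--Markov inequalities for large exponents}\label{sec:large}

We now combine Theorem \ref{thm:two} with an example whose $L^p$ norm is comparable to the contribution of a single vertex.

\begin{thm}\label{thm:large}
For all $2\le p<\infty$ and $d\ge1$,
\begin{equation}\label{eq:large}
\frac{d\min(p,d)}{960}\le G(p,d)^2\le eB(p,d)\le160e\,d^{1+2/p}\min(p,d).
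\end{equation}
In particular, if also $p\ge\log d$, then $B(p,d)$ and $G(p,d)^2$ are comparable to $d\min(p,d)$, with absolute constants.
\end{thm}

\begin{remark}
By \eqref{eq:reverse}, for $p\ge\max(2,\log d)$ and $f\in\mP_d$ the theorem also gives
$$\|e^{-t\Delta}f\|_p\ge e^{-Ctd\min(p,d)}\|f\|_p,\qquad t>0.$$
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:large}]
The last assertion follows from \eqref{eq:large}, since $d^{2/p}\le e^2$ when $p\ge\log d$. The middle inequality in \eqref{eq:large} is \eqref{eq:grad}.

We first prove the upper bound. As $B(2,d)=d$, let $p>2$ and use Theorem \ref{thm:two}. Each of its two exponents $\sigma$ satisfies $|1-2/\sigma|\le2/p$, and $N\le pd$. Since $\frac2\pi\arcsin t\le t$ on $[0,1]$ and $p^{2/p}\le e^{2/e}$, the bound \eqref{eq:EI} gives
$$B(p,d)\le10(2+2e)(pd)^{1+2/p}\le160\,p\,d^{1+2/p}.$$
Together with $B(p,d)\le d^2$, this is the right-hand inequality.

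We turn to the lower bound. If $\min(p,d)\le30$, it follows from \eqref{eq:trivial}. Otherwise put
$$M=\lfloor d/3\rfloor,\qquad n=\big\lfloor\min(pM/6,\,M^2)\big\rfloor.$$
Since $M\ge d/5$, we have $n\ge d\min(p,d)/60$. It suffices to show that $G(p,d)\ge\sqrt n/4$.

Let $\omega=\arccos(1-2/n)=2\arcsin(n^{-1/2})$ and $L=\lceil\pi/(2\omega)\rceil$. Then $2/M\le\omega\le\pi$, so $L\le M$ and $L\omega\in[\pi/2,3\pi/2]$. With $T_L$ the Chebyshev polynomial of degree $L$, define
$$Q(t)=\prod_{i=1}^M\Big(1-\frac ti\Big),\qquad q(w)=Q\Big(\frac wp\Big)^2\,T_L\Big(1-\frac{2w}n\Big).$$
Thus $q(0)=1$, and $q(1)\le0$ because $T_L(1-2/n)=\cos L\omega$. On $\{-1,1\}^n$ let
$$f(x)=q\Big(\sum_{i=1}^n\frac{1-x_i}2\Big).$$
This function has degree at most $3M\le d$. At the vertex $(1,\ldots,1)$ every $D_if$ is at least $1/2$. Consequently,
\begin{equation}\label{eq:vertex}
\|\nabla f\|_p\ge2^{-n/p}\sqrt n/2.
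\end{equation}
Since $|T_L|\le1$ on $[-1,1]$, we also have
$$2^n\|f\|_p^p\le\sum_{w=0}^n\binom nw|Q(w/p)|^{2p}.$$
We split this sum at $w=p$, writing $t=w/p$.

If $w<p$, then $0<Q(t)\le\exp(-t\sum_{i\le M}1/i)\le M^{-t}$. The corresponding term is at most $(n/M)^w/w!\le(p/6)^w/w!$. These terms add up to at most $e^{p/6}$.

If $p\le w\le n$, let $a=\lfloor t\rfloor$. Then $1\le a\le t\le M/6$ and $w\le2ap$. We have $|t-i|\le a+1-i$ for $i\le a$, and $|t-i|\le i-a$ for $i>a$. Hence
$$|Q(t)|\le\frac{a!\,(M-a)!}{M!}\le\Big(\frac aM\Big)^a.$$
Moreover,
$$\binom nw\le\Big(\frac{en}w\Big)^w\le\Big(\frac{eM}{6t}\Big)^w\le2^{-w}\Big(\frac Ma\Big)^{2ap}.$$
The corresponding term is thus at most $2^{-w}$, and these terms add up to at most $1$.

We conclude that $2^n\|f\|_p^p\le e^{p/6}+1\le2^p$. Comparing with \eqref{eq:vertex} gives $\|\nabla f\|_p\ge\frac14\sqrt n\,\|f\|_p$, as required.
\end{proof}

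\section{Bernstein--Markov inequalities for fixed exponents}\label{sec:fixed}

When $p$ is fixed and $d\to\infty$, Corollary \ref{cor:one} gives a smaller power of $d$ than Theorem \ref{thm:large}. Recall that $\theta_p=\frac2\pi\arcsin\big(\dist(p,2\mathbb Z)/p\big)$.

\begin{thm}\label{thm:fixed}
Let $2<p<\infty$. For all $n$ and all $f\in\mP_d$,
\begin{align*}
\|\Delta f\|_p&\le C\min(p,d)\,d^{1+\theta_p}\log^2(2d)\,\|f\|_p,\\
\|\nabla f\|_p&\le C\sqrt{\min(p,d)}\,d^{(1+\theta_p)/2}\log(2d)\,\|f\|_p,
\end{align*}
with an absolute constant $C$. In particular, the exponent in \eqref{eq:EI} is not optimal for any $p>3$, and $\alpha(p)\to1$ as $p\to\infty$.
\end{thm}

\begin{remark}
If $p$ is an odd integer, the logarithms can be omitted. In that case both exponents $\sigma$ in Theorem \ref{thm:two} satisfy $|1-2/\sigma|=1/p$, so that theorem and \eqref{eq:EI} already give $B(p,d)\le Cp\,d^{1+\theta_p}$.
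\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
By \eqref{eq:grad} the second inequality follows from the first. By \eqref{eq:trivial} we may assume that $p\le d$.

Choose an integer $j\ge1$ with $|p-2j|=\dist(p,2\mathbb Z)$, and let $r=p/j$. Then $3/2\le r\le3$, so $r^2/(r-1)\le9/2$. Also $|1-2/r|=\dist(p,2\mathbb Z)/p$. By \eqref{eq:EI}, the number $K$ in Corollary \ref{cor:one} satisfies
$$K\le46\,(jd)^{1+\theta_p}\le70\,p\,d^{1+\theta_p},$$
where we used $j\le p$ and $j^{\theta_p}\le p^{1/p}\le e^{1/e}$. Since $p\le d$, we have $1+\log K\le C\log(2d)$, and the corollary gives the first inequality.

Finally, $\dist(p,2\mathbb Z)\le1<p-2$ for $p>3$, so $\theta_p<\frac2\pi\arcsin(1-2/p)$. The bounds $1\le\alpha(p)\le1+\theta_p\le1+1/p$ give the last assertion.
\end{proof}

\begin{thebibliography}{16}
\bibitem{CCLZ} F. Chen, S. Chewi, J. Lu, M. S. Zhang, \textit{Sharp Gaussian divergence and Bernstein--Markov inequalities}, preprint (2026), arXiv:2609.32851.
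\bibitem{Co} B. Cortooms, \textit{Almost linear heat smoothing on the Hamming cube for exponents at least two}, preprint (2026).
\bibitem{DDF} K. Domelevo, P. Durcik, V. Fragkiadaki, O. Klein, D. Oliveira e Silva, L. Slav\'ikov\'a, B. Wr\'obel, \textit{Dimension-free estimates for low degree functions on the Hamming cube}, Studia Math. 280 (2025), 161--173.
\bibitem{EIa} A. Eskenazis, P. Ivanisvili, \textit{Dimension independent Bernstein--Markov inequalities in Gauss space}, J. Approx. Theory 253 (2020), 105377.
\bibitem{EIb} A. Eskenazis, P. Ivanisvili, \textit{Polynomial inequalities on the Hamming cube}, Probab. Theory Related Fields 178 (2020), 235--287.
\bibitem{Fr} G. Freud, \textit{On an inequality of Markov type}, Dokl. Akad. Nauk SSSR 197 (1971), 790--793.
\bibitem{HI} S. Heilman, P. Ivanisvili, \textit{A counterexample to Mendel--Naor heat smoothing for $1<p<2$}, preprint (2026), arXiv:2612.36345.
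\bibitem{Ho} L. H\"ormander, \textit{The Analysis of Linear Partial Differential Operators I}, Springer, Berlin, 1983.
\bibitem{IHV} P. Ivanisvili, R. van Handel, A. Volberg, \textit{Rademacher type and Enflo type coincide}, Ann. of Math. 192 (2020), 665--678.
\bibitem{IN} P. Ivanisvili, F. Nazarov, \textit{On Weissler's conjecture on the Hamming cube I}, Int. Math. Res. Not. (2022), no. 9, 6991--7020.
\bibitem{JLZZ} Y. Jiao, S. Luo, D. Zanin, D. Zhou, \textit{Sharp fractional Riesz estimates on the hypercube}, preprint (2026), arXiv:2609.09040.
\bibitem{Ko} E. Kosov, \textit{Dimension-free Markov--Bernstein inequalities for product measures}, preprint (2026), arXiv:2606.13575.
\bibitem{MN} M. Mendel, A. Naor, \textit{Nonlinear spectral calculus and super-expanders}, Publ. Math. Inst. Hautes \'Etudes Sci. 119 (2014), 1--95.
\bibitem{St} E. M. Stein, \textit{Interpolation of linear operators}, Trans. Amer. Math. Soc. 83 (1956), 482--492.
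\bibitem{Va} N. Th. Varopoulos, \textit{Hardy--Littlewood theory for semigroups}, J. Funct. Anal. 63 (1985), 240--260.
\bibitem{We} F. B. Weissler, \textit{Two-point inequalities, the Hermite semigroup, and the Gauss--Weierstrass semigroup}, J. Funct. Anal. 32 (1979), 102--121.
\end{thebibliography}
\end{document}
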